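# The radiation era and the viability of phantom solutions for general bulk viscosity and interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a spatially flat Friedmann-Robertson-Walker (FRW) universe containing radiation, bulk viscous dark matter and non-phantom dark energy. The interaction between the dark components is arbitrary, and the viscosity is only required to obey a monotonicity condition. We prove that a viscosity law admitting one solution with a standard radiation era admits no phantom attractor, whatever the interaction. This holds in the Eckart theory and in the full Israel-Stewart theory, linear or nonlinear, and it needs no observational bound on the viscosity. In the truncated Israel-Stewart theory phantom attractors survive, but their distance below $w=-1$ cannot exceed the primordial equation of state of dark matter, and this bound is attained. In the Eckart theory we also find the optimal rate at which phantom behavior must fade as the Hubble rate $H$ grows. For standard dilution of cold dark matter, $1+w_{\rm eff}\ge-{\rm const}\times H^{-1/2}$. The extremal models pass through radiation and matter eras and end in a finite-time rip with $w_{\rm eff}\to-1$.

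**PACS.** 98.80.-k Cosmology – 98.80.Jk Mathematical and relativistic aspects of cosmology – 95.35.+d Dark matter – 95.36.+x Dark energy

## 1 Introduction

The origin of cosmic acceleration [1,2] is still unknown, and recent distance measurements have renewed the interest in an equation of state (EOS) $w<-1$ [3]. Bulk viscosity can produce such a phantom regime from ordinary fluids. It is usually modeled with the Eckart theory [4], or with the causal Israel-Stewart (IS) theory in its linear [5] or nonlinear [6] form.

Velten, Wang and Meng showed that viscosity can imitate phantom dark energy [7]. A viable model, however, needs a complete cosmological dynamics [8], in which a radiation-dominated era (RDE) and a matter-dominated era (MDE) precede the acceleration. Cruz et al. used this requirement to discard the stable phantom solutions of a noninteracting model [9]. Leyva and Sepúlveda [10] added the coupling $Q=3\beta H\rho_{\rm de}$ to vacuum energy, with viscosity $\zeta\propto\rho_{\rm dm}^{1/2}$. They found phantom critical points with $w_{\rm eff}=-1+\beta$ for $-\xi_0^2/4\le\beta<0$, where $\xi_0$ is the dimensionless viscosity. The limit on the dark matter EOS in [11] then confines these points to within $2\times10^{-7}$ of $w=-1$. This window is narrow but not empty, and its derivation depends on the particular forms of $\zeta$ and $Q$.

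Later studies treated further choices of these functions [12–14]. The most general analysis known to us is that of Moreno, Orjuela-Quintana and Rodríguez [15]. They take a noninteracting cosmological constant and a viscous pressure of the form $-3H^2f(\Omega_{\rm dm})$, and show that an RDE strongly restricts $f$. They leave the general causal case open. In the full IS theory, $\zeta\propto\rho_{\rm dm}^{1/2}$ with a linear coupling was studied in [16]. In the nonlinear theory, Palma and Gómez found both radiation critical points and a phantom attractor for power-law viscosities [17].

These works locate the critical points of an autonomous system, which requires fixing the interaction. Here we leave both the interaction and the viscosity law unspecified. A universe approaching a phantom attractor returns to arbitrarily high densities. Its dark matter has already passed through those densities during the RDE, at a much larger expansion rate. The fact that it diluted then limits the viscous pressure available later.

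Section 2 sets out the field equations and our assumptions. Section 3 derives the bounds, first in the Eckart theory and then in the causal theories, and discusses the histories that they allow. Section 4 summarizes the results. Two appendices construct models that attain the bounds.

## 2 The model

We set $8\pi G=1$ and write $\rho\equiv\rho_{\rm dm}$. Dark matter has no equilibrium pressure and has a viscous pressure $\Pi$, so that $w_{\rm dm}=\Pi/\rho$. The field equations are

$$3H^2=\rho_{\rm r}+\rho+\rho_{\rm de},\qquad \dot\rho_{\rm r}=-4H\rho_{\rm r},\tag{1}$$

$$\dot\rho=-3H(\rho+\Pi)+Q,\qquad \dot\rho_{\rm de}=-3H\gamma_{\rm de}\rho_{\rm de}-Q.\tag{2}$$

A *solution* is continuously differentiable, with $H,\rho_{\rm r},\rho>0$ and $\rho_{\rm de}\ge0$. The interaction $Q$ and the barotropic index $\gamma_{\rm de}\in[0,2]$ are arbitrary functions of time or of the state. Baryons may be added without changing the derivation of any bound.

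We describe the viscosity coefficient $\zeta(\rho,H)>0$ through the continuous function

$$F(\rho,H)=3H\zeta(\rho,H),\tag{3}$$

and we use one of two conditions:

- **(M)** $F$ is nondecreasing in $\rho$ and in $H$.
- **(M′)** Condition (M) holds, and $F/H^\mu$ is nondecreasing in $H$ for some $\mu>0$.

Every nondecreasing $\zeta(\rho)$ or $\zeta(H)$ satisfies (M′), and so do their sums. The laws $\zeta\propto H^{1-2s}\rho^s$ of [13] satisfy (M) for $0\le s\le1$ and (M′) for $0\le s<1$.

In the Eckart theory $\Pi=-F$. In the causal theories [5,6,18],

$$\tau\dot\Pi+\frac{\Pi}{D}=-3H\zeta-\frac\theta2\,\tau\Pi\left(3H+\frac{\dot\tau}{\tau}-\frac{\dot\zeta}{\zeta}-\frac{\dot T}{T}\right),\qquad D=1+\frac{\tau_*\Pi}{\zeta}.\tag{4}$$

We adopt the usual closure for pressureless matter [6,17,18],

$$\tau=\frac{\zeta}{v^2\rho},\qquad \tau_*=k^2\tau,\qquad T={\rm const},\tag{5}$$

with constants $0<v\le1$ and $k\ge0$. Positive entropy production requires $D>0$. The full theory has $\theta=1$, and it is linear for $k=0$ and nonlinear for $k>0$. The truncated theory has $\theta=k=0$.

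## 3 The dynamical system

Let a prime denote $d/dN$, where $N=\ln a$, and let a subscript $0$ on a dynamical quantity denote its value at $N=0$. We introduce

$$E=3H^2,\quad P=-\Pi,\quad \rho_D=\rho+\rho_{\rm de},\quad x=\frac{\rho_{\rm de}}E,\quad y=\frac\rho E,\quad \Omega_{\rm r}=\frac{\rho_{\rm r}}E.$$

For general $Q$ the system is not autonomous. We therefore work with two combinations from which $Q$ cancels:

$$E'=-3(1+w_{\rm eff})E=3(P-\rho)-4\rho_{\rm r}-3\gamma_{\rm de}\rho_{\rm de}\le3(P-\rho),\tag{6}$$

$$\rho_D'=3(P-\rho-\gamma_{\rm de}\rho_{\rm de}).\tag{7}$$

For a solution extending to $a\to\infty$, define the *phantom index*

$$\delta=\limsup_{N\to\infty}\frac1{3N}\ln\frac{E(N)}{E_0}=-\liminf_{N\to\infty}\frac1N\int_0^N(1+w_{\rm eff})\,d\tilde N.\tag{8}$$

If $w_{\rm eff}\to w_\infty$, then $\delta=-1-w_\infty$. Hence $\delta\le0$ excludes convergence to a phantom critical point. It also excludes oscillatory late-time behavior that is phantom on average.

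We say that a solution has a *standard RDE* if it extends to $a\to0$ with

$$\rho\to\infty,\qquad \rho/\rho_{\rm r}\to0,\qquad \rho_{\rm de}/\rho\to0.\tag{9}$$

This prescribes only the ordering of the components and the growth of $\rho$ toward the past. It assumes no dilution law and no bound on $Q$ or $w_{\rm dm}$.

Along such a solution, fix $L>1$ and $R>\rho_0$. Let $N_2$ be the first time at which $\rho=R$, and let $N_1$ be the last time before $N_2$ at which $\rho=LR$. On the *crossing interval*

$$I(R,L)=[N_1,N_2]\tag{10}$$

we have $R\le\rho\le LR$. Since $\rho$ is bounded on compact intervals, $N_2\to-\infty$ as $R\to\infty$. Thus $y$ and $\rho_{\rm de}/\rho$ tend to zero uniformly on $I(R,L)$.

Table 1 collects the conclusions that we shall draw from (9).

**Table 1.** Bounds valid for every interaction, provided that the viscosity law admits one solution with a standard RDE. Along that solution, $w_{\rm prim}=\liminf_{a\to0}w_{\rm dm}$.

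| Theory | Condition | Bound |
|---|---|---|
| Eckart | (M) | $\delta\le0$ |
| Full IS, linear or nonlinear | (M′) | $\delta\le0$ |
| Truncated IS | (M′) | $\delta\le\max(0,w_{\rm prim})$, attained |

### 3.1 Dynamics in the Eckart theory

Here $P=F$, and (6) gives

$$-(1+w_{\rm eff})\le\frac{F(\rho,H)-\rho}{E}.\tag{11}$$

The law of [10] is $F=\xi_0\sqrt{E\rho}$. For this law, completing the square in (11) yields

$$1+w_{\rm eff}\ge\left(\sqrt y-\frac{\xi_0}2\right)^2-\frac{\xi_0^2}4\ge-\frac{\xi_0^2}4.\tag{12}$$

The limit found there at critical points therefore holds at all times, for every $Q$ and $\gamma_{\rm de}$. We now show that a standard RDE closes the remaining window for all laws satisfying (M).

#### 3.1.1 Radiation era and late-time attractors

**Result 1.** *Suppose that $F$ satisfies (M) and that, for some $Q$ and $\gamma_{\rm de}$, one solution has a standard RDE. Then for each $\eta\in(0,1)$ there is an $E_\eta$ such that every solution with this $F$, for any $Q$ and $\gamma_{\rm de}$, obeys*

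$$w_{\rm eff}\ge-1-4\eta\qquad\text{whenever }E\ge E_\eta.\tag{13}$$

*Consequently $\delta\le0$, and $H$ cannot diverge at a finite future value of $a$.*

*Proof.* Consider the solution with a standard RDE. There is an $R_\eta$ such that, for all $R\ge R_\eta$, both $\rho_{\rm de}\le\eta\rho/2$ and $y\le\eta$ hold on $I(R,1+\eta)$. At the ends of this interval,

$$\rho_D(N_1)\ge(1+\eta)R>(1+\eta/2)R\ge\rho_D(N_2).$$

So $\rho_D'<0$ at some point of the interval. Let $(\tilde\rho,\tilde H)$ be the state at that point. By (7) and $\gamma_{\rm de}\le2$,

$$F(\tilde\rho,\tilde H)<(1+\eta)\tilde\rho\le(1+\eta)^2R.$$

Since $\tilde\rho\ge R$ and $3\tilde H^2\ge R/\eta$, condition (M) implies

$$F(\rho,H)\le(1+\eta)^2R\qquad\text{if }\ \rho\le R,\quad E\le R/\eta,\quad R\ge R_\eta.\tag{14}$$

This is a property of the function $F$ alone.

Now take any state of any solution with $E\ge E_\eta\equiv R_\eta/\eta$, and apply (14) with $R=\max(\rho,\eta E)\le E$. We obtain

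$$F-\rho\le3\eta R+(R-\rho)\le4\eta E.$$

Together with (11), this proves (13). It follows that $E(N)\le\max(E_0,E_\eta)\,e^{12\eta N}$ for $N\ge0$. Hence $\delta\le4\eta$ for every $\eta$. ∎

Three comments clarify the hypotheses.

i) For the law of [10], setting $\rho=R$ and $E=R/\eta$ in (14) gives $\xi_0\le\sqrt\eta\,(1+\eta)^2$ for all $\eta$, which is impossible. That law has no standard RDE for any interaction, which explains why it retains a phantom window. For $Q=0$, the breakdown of its past evolution was noted in [15].

ii) Monotonicity in $H$ cannot simply be dropped. Take $F=\xi Ey^2$ with $\xi>1$ and $Q=\rho_{\rm de}=0$. Then $y'=y(1-y)(1+3\xi y)$, and a standard RDE is followed by $w_{\rm eff}\to-\xi$.

iii) That example has no MDE. More generally, consider the laws $F=Ef(y)$ of [15]. If dark matter is non-phantom along an orbit joining $y=0$ to $y=1$, then $f(y)\le y$. Equation (11) then gives $w_{\rm eff}\ge-1$ for every interaction, even when (M) fails.

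#### 3.1.2 Cosmological evolution

Result 1 leaves room for transient phantom epochs and for an approach to $w=-1$ from below. To quantify these, suppose that along one past history ($N\le0$) we have $\rho\to\infty$ as $a\to0$, and

$$w_{\rm dm}\ge-\epsilon,\qquad \rho\le\rho_*\left(\frac{\rho_{\rm r}}{\rho_*}\right)^{n/4},\tag{15}$$

with constants $0<\epsilon\le1$, $2<n<4$ and $\rho_*>0$. The second inequality says that $\rho a^n$ is bounded. For standard dilution, $n=3$ and $\rho_*$ is the density at which $\rho=\rho_{\rm r}$. It holds automatically with $n=3$, for some $\rho_*$, if $Q\ge0$ in the past, because then $(\rho a^3)'\ge0$.

**Result 2.** *Assume (15). The following bounds hold along every solution with the same viscosity law, for any $Q$ and $\gamma_{\rm de}$.*

*(a) If (M) holds and $H\ge H_0$, then*

$$-(1+w_{\rm eff})\le\epsilon\,\hat y(H)\le\epsilon\left(\frac{\rho_*}E\right)^{1-n/4},\tag{16}$$

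*where $\hat y(H)$ is the dark matter fraction at the past epoch with the same Hubble rate.*

*(b) If $\zeta=\zeta(\rho)$, monotonic or not, and $\bar\zeta=\sup_{\rho\le\rho_0}\zeta(\rho)$, then*

$$-(1+w_{\rm eff})\le\max\left\{\frac{\bar\zeta}H,\ \min\left[\frac{\epsilon^2}4,\ C_n\,\epsilon^{n/2}\left(\frac{\rho_*}E\right)^{1-n/4}\right]\right\},\tag{17}$$

*where $C_n=(2/n)(1-2/n)^{n/2-1}$. The values $\rho_0$ and $H_0$ refer to the history in (15).*

*Proof.* Along the past history $F\le\epsilon\rho\le\rho$, so $H$ decreases strictly by (6). It takes each value $H\ge H_0$ exactly once, and $\rho$ takes each value $\rho\ge\rho_0$ at least once.

(a) Given a state $(\rho,H)$, let $\hat\rho$ be the dark matter density at the past epoch with the same $H$. If $\rho\le\hat\rho$, then $F(\rho,H)\le F(\hat\rho,H)\le\epsilon\hat\rho$. If $\rho>\hat\rho$, the density $\rho$ occurred at a still earlier epoch, with Hubble rate $\tilde H>H$. In that case $F(\rho,H)\le F(\rho,\tilde H)\le\rho$.

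In both cases $F-\rho\le\epsilon\hat\rho$. Equation (16) follows from (11), because (15) gives $\hat\rho\le\rho_*(E/\rho_*)^{n/4}$.

(b) If $\rho\le\rho_0$, then $F/E\le\bar\zeta/H$. Otherwise choose a past epoch with the same $\rho$, and let $\tilde E$ be its total density. Since $F$ is linear in $H$,

$$F(\rho,H)\le\epsilon\rho\sqrt{E/\tilde E}.$$

Using $\tilde E\ge\rho$ gives $F-\rho\le\epsilon\sqrt{E\rho}-\rho\le\epsilon^2E/4$. Using instead $\tilde E\ge\tilde\rho_{\rm r}\ge\rho_*(\rho/\rho_*)^{4/n}$ gives

$$F\le A\rho^s,\qquad s=1-\frac2n,\qquad A=\epsilon\sqrt E\,\rho_*^{1/2-s}.$$

The maximum of $A\rho^s-\rho$ occurs at $\rho^{1-s}=sA$ and equals $C_nA^{n/2}$. Substitution in (11) proves (17). ∎

If (15) is known only back to an epoch with dark matter density $\rho_i$, the same proof applies to all states with $E\le\rho_i$. These bounds therefore do not require an extrapolation to $a=0$.

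As a benchmark we follow [10] and take $\epsilon=8.96\times10^{-4}$, noting that this number comes from a fit with constant $w_{\rm dm}$ [11]. The entry $\epsilon^2/4\simeq2\times10^{-7}$ in (17) is the limit of [10], now obtained without an ansatz for $\zeta(\rho)$. For $n=3$ the last entry is

$$2\left(\frac\epsilon3\right)^{3/2}\left(\frac{\rho_*}{3H^2}\right)^{1/4}\simeq1.0\times10^{-5}\left(\frac{\rho_*}{3H^2}\right)^{1/4},\tag{18}$$

which tends to zero as $H^{-1/2}$.

The large-$H$ behavior of (17) is optimal. For each $\epsilon<1/3$ and $n=3(1-\epsilon)$, Appendix A constructs an increasing $\zeta(\rho)$ and a coupling $Q\propto H\rho\,x$ with the following properties:

1. One solution has a standard RDE, satisfies (15), and has an MDE as long as desired.
2. Every solution with $\rho_{\rm de}>0$ obeys, as $a\to\infty$,

$$-(1+w_{\rm eff})\sim C_n\,\epsilon^{n/2}\left(\frac{\rho_*}E\right)^{1-n/4},\qquad H\sim{\rm const}\times(t_s-t)^{-2/(n-2)},\tag{19}$$

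with $t_s$ finite.

Thus the constant in (17) and the exponent in (16) and (17) are attained. These histories also satisfy (15) with $n=3$ and a suitable $\rho_*$. Letting $\epsilon\to0$ in the construction then shows that the power $H^{-1/2}$ in (18) cannot be improved.

The singularity (19), at which $w_{\rm eff}\to-1$, is a grand rip in the terminology of [19]. Excluding phantom attractors therefore does not guarantee a de Sitter future.

### 3.2 Dynamics in the causal theories

With the closure (5), the transport equation (4) becomes

$$P'=3v^2\rho-\frac{P}{H\tau D}-\frac\theta2P\left(3-\frac{\rho'}\rho\right),\qquad \frac1{H\tau}=\frac{3v^2\rho}F,\qquad D=1-\frac{k^2P}{v^2\rho}.\tag{20}$$

The viscous pressure is now an independent variable, so (11) is no longer available. We measure the viscosity at high density by

$$\sigma=\limsup_{H\to\infty}\frac{F(3H^2,H)}{3H^2}.$$

If $\sigma=0$, then (M) and $\rho\le E$ provide, for each $\eta>0$, a constant $B_\eta\ge0$ such that

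$$F(\rho,H)\le\eta E+B_\eta.\tag{21}$$

#### 3.2.1 Radiation era and late-time attractors

Let $\delta_v$ be the positive root of $\delta_v(1+\delta_v)=v^2$.

**Result 3.** *Suppose that $F$ satisfies (M′) and that one solution has a standard RDE, along which $w_{\rm prim}=\liminf_{a\to0}w_{\rm dm}$. Consider any solution with the same transport coefficients, for any $Q$ and $\gamma_{\rm de}$.*

*(a) In the full theory, linear or nonlinear, $\delta\le0$.*

*(b) In the truncated theory, either $\delta\le0$ or $\delta\le\delta_v\le\min(w_{\rm prim},1/3)$.*

*Proof.* We first determine what $\delta>0$ requires of the transport coefficients. We then compare these requirements with (9).

*i) Late times in the full theory.* Let

$$W=\frac{\tau\Pi^2}{2\zeta}=\frac{P^2}{2v^2\rho}.$$

Up to a factor $-1/T$, this is the nonequilibrium term of the IS entropy density [5,18]. When $W$ is differentiated using (20), the terms in $\rho'/\rho$, which contain $Q$, cancel:

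$$W'=3P-\frac{3P^2}{FD}-3W.$$

For $V=E+W$, Eq. (6) then gives

$$V'\le6P-\frac{3P^2}{FD}-\frac{3P^2}{2v^2\rho}-3\rho.$$

If $P\le0$, the right-hand side is at most $-3\rho$. If $P>0$, then $0<D\le1$, and we may drop either quadratic term and maximize over $P$. In all cases,

$$V'\le3\left[\min(F,\,2v^2\rho)-\rho\right].\tag{22}$$

If $v^2\le1/2$, then $V$ is nonincreasing, so $E$ is bounded toward the future. If $k\ge v$, then $D>0$ implies $P<\rho$, so $E$ decreases. If $\sigma=0$, then (21) gives $V'\le3\eta V+3B_\eta$, so $\delta\le\eta$ for every $\eta$. Therefore

$$\delta>0\quad\Longrightarrow\quad v^2>\tfrac12,\qquad k<v,\qquad\sigma>0.\tag{23}$$

*ii) Late times in the truncated theory.* Here $P'=3v^2\rho\,(1-P/F)$. Consider the locally Lipschitz function $V=E+\max(P,0)/\delta_v$. Where $P>0$,

$$V'\le3(P-\rho)+\frac{3v^2\rho}{\delta_v}=3P+3\delta_v\rho\le3\delta_vV.$$

Almost everywhere on the set $P\le0$ we have $V'=E'\le0$. Hence $\delta\le\delta_v$.

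Suppose next that $\sigma=0$, and put $M(N)=\max_{[0,N]}E$. Since $P$ decreases whenever $P>F$, Eq. (21) implies $P\le\eta M+B$, with $B=B_\eta+|P_0|$. By (6),

$$M(N)\le E_0+3\int_0^N(\eta M+B)\,d\tilde N.$$

Gronwall's inequality gives $\delta\le\eta$ for every $\eta$. Therefore

$$\delta>0\quad\Longrightarrow\quad\delta\le\delta_v,\qquad\sigma>0.\tag{24}$$

*iii) Early-time equations.* Assume that some solution has $\delta>0$, so that the conclusions of (23) or (24) hold. Along the solution with a standard RDE, define

$$r=\frac\rho{\rho_D},\qquad m=\frac{\rho+\gamma_{\rm de}\rho_{\rm de}}{\rho_D},\qquad u=\frac P{\rho^{\theta/2}\rho_D^{1-\theta/2}}.$$

By (9), $r\to1$ and $m\to1$ as $a\to0$. Equations (7) and (20) give

$$\frac{\rho_D'}{\rho_D}=3\left(r^{\theta/2}u-m\right),\qquad u'=G_N(u)-\frac u{H\tau D},\tag{25}$$

where

$$G_N(u)=3v^2r^{1-\theta/2}-\frac{3\theta}2u-3\left(1-\frac\theta2\right)u\left(r^{\theta/2}u-m\right).$$

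The interaction has again canceled. As $N\to-\infty$, $G_N$ converges uniformly on bounded sets to a concave quadratic $G$ with roots $u_-<0<u_+$:

$$\begin{aligned}\theta=1:&\quad G=3v^2-\tfrac32u^2,&&u_\pm=\pm\sqrt2\,v,\\ \theta=0:&\quad G=3(v^2+u-u^2),&&u_-=-\delta_v,\quad u_+=1+\delta_v.\end{aligned}\tag{26}$$

In both theories $u_+>1$ and $k<v$. Fix any $u_a\in(u_-,0)$, and choose $u_b\in(1,u_+)$ with $k^2u_b<v^2$. Then there are constants $g,d>0$ and a time $N_e$ such that, for $N\le N_e$ and $u\in[u_a,u_b]$,

$$G_N(u)\ge2g,\qquad D\ge d,\qquad m\le2,\qquad r^{\theta/2}u_b>m.\tag{27}$$

*iv) Relaxation is negligible on a sequence of crossing intervals.* Since $\sigma>0$, there are $\sigma_1>0$ and a sequence $E_j=3H_j^2\to\infty$ with $F(E_j,H_j)\ge\sigma_1E_j$. On $I(E_j,L)$ we have $E_j\le\rho\le LE_j$ and $H/H_j\ge y^{-1/2}$. Condition (M′) gives $F(\rho,H)\ge\sigma_1E_j\,y^{-\mu/2}$, and so

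$$\frac1{H\tau}\le\frac{3v^2L}{\sigma_1}\,y^{\mu/2}\longrightarrow0\tag{28}$$

uniformly on $I(E_j,L)$ as $j\to\infty$, for each fixed $L$.

*v) We have $u<u_a$ at all sufficiently early times.* Suppose instead that $u\ge u_a$ at arbitrarily early times. At $u=u_a<0$ the relaxation term in (25) is positive, so $u'>0$ there. Hence $u\ge u_a$ for all $N\le N_e$.

For large $j$, Eqs. (27) and (28) give $u'\ge g$ on $I(E_j,L)$ whenever $u\in[u_a,u_b]$. Thus $u<u_b$ can hold only on an initial part of this interval, of length at most $\Delta=(u_b-u_a)/g$. On that part $\rho_D'/\rho_D\ge-3(|u_a|+2)$. On the remainder $u\ge u_b$, so $\rho_D$ increases. It follows that

$$\frac{\rho_D(N_2)}{\rho_D(N_1)}\ge e^{-3(|u_a|+2)\Delta}.$$

The right-hand side is independent of $L$, whereas the left-hand side tends to $1/L$ as $j\to\infty$. For $L$ large enough this is a contradiction.

*vi) Conclusion.* At early times we now have

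$$w_{\rm dm}=-u\,r^{\theta/2-1}>|u_a|,\qquad \frac{\rho_D'}{\rho_D}\le-3(1+|u_a|)+o(1).$$

Condition (9) requires $\rho_Da^4\to0$ as $a\to0$, which forces $|u_a|\le1/3$. Letting $u_a\to u_-$, we find

$$|u_-|\le\min(w_{\rm prim},1/3).\tag{29}$$

In the full theory $|u_-|=\sqrt2\,v>1$ by (23). This contradicts (29) and proves (a). In the truncated theory $|u_-|=\delta_v$, and (24) with (29) proves (b). ∎

#### 3.2.2 Cosmological evolution

The thresholds $v^2>1/2$ and $k<v$ appear in [17] as existence conditions for the de Sitter point of a noninteracting power-law model. Equation (23) shows that they are necessary for a phantom attractor for every viscosity law considered here and every interaction. By Result 3(a), the phantom attractor of [17] cannot be preceded by a standard RDE, even if a coupling to non-phantom dark energy is added. This is consistent with the radiation critical points found there, since the existence of such a point does not provide an orbit obeying (9).

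Inequality (22) uses no assumption about the past. For $F=\xi_0\sqrt{E\rho}$ it gives $V'\le\frac34\xi_0^2V$. The limit $\delta\le\xi_0^2/4$ of [10] therefore also holds in the full causal theories, for all $Q$, $\gamma_{\rm de}$, $v$ and $k$.

The truncated theory behaves differently. By Result 3(b), it has no phantom attractor if the primordial dark matter EOS is zero or negative. For every $\delta_v\in(0,1/3)$, however, Appendix B gives an open set of solutions with a standard RDE and

$$w_{\rm prim}=\delta_v,\qquad w_{\rm eff}\to-1-\delta_v.\tag{30}$$

The bound in Table 1 is thus attained.

For example, with $\delta_v=0.002$ one can keep $0\le w_{\rm dm}\le0.0023$ throughout the past. This lies within the range $-0.000896<w_{\rm dm}<0.00238$ used in [10]. The final state has $w_{\rm eff}=-1.002$, about $10^4$ times farther below $-1$ than the Eckart window of [10]. It has $|\Pi|>\rho$, where the truncation is not justified, and Result 3(a) shows that it has no counterpart in the full theory.

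## 4 Concluding remarks

We have replaced the approximate, model-specific exclusion of viscous phantom attractors in [10] by an exact one. In the Eckart theory and in the full linear and nonlinear IS theories, a monotonic viscosity law compatible with a standard radiation era has $\delta\le0$. The statement covers every interaction and every dark energy with $\rho_{\rm de}\ge0$ and $0\le\gamma_{\rm de}\le2$. It applies to all solutions, whether or not they approach a critical point.

Two possibilities remain, and we have bounded both optimally. In the Eckart theory, $w_{\rm eff}$ can approach $-1$ from below at the rate (19), which is enough to produce a finite-time rip. In the truncated theory, phantom attractors exist, but they obey $w_\infty\ge-1-w_{\rm prim}$.

Our analysis concerns the homogeneous background, and its causal part uses the closure (5). Requirements on perturbations can only restrict the viable models further. We have not examined whether the two extremal examples satisfy them.

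## Appendix A: A complete history attaining the Eckart bound

Fix $0<\epsilon<1/3$, and put $n=3(1-\epsilon)$, $s=1-2/n\in(0,1/3)$ and $\alpha=1/s-1$. Take $\gamma_{\rm de}=0$ and $Q=-3\alpha H\rho\,x$. Then

$$\rho'=-3(1+\alpha x)\rho+3F,\qquad \rho_{\rm de}'=3\alpha y\,\rho_{\rm de}.\tag{A.1}$$

**The past.** Choose positive densities at $N=0$, and integrate (A.1) backward with $F$ replaced by $\epsilon\rho$. All logarithmic derivatives are bounded, so the solution exists for all $N<0$. It obeys

$$\rho'/\rho=-n-3\alpha x.$$

Because $\rho_{\rm de}\le\rho_{{\rm de},0}$, we have $x=O(a^4)$. Thus $\rho a^n$ increases toward the past to a finite limit. This gives (9) and (15), and we choose $\rho_*$ so that the second inequality in (15) is an asymptotic equality as $a\to0$.

Toward the past, $\rho/\rho_{\rm de}$ grows at least as fast as $a^{-n}$, while $\rho_{\rm r}/\rho\le(\rho_{\rm r}/\rho)_0\,a^{n-4}$. Taking $(\rho_{\rm r}/\rho)_0$ small therefore gives an arbitrarily long MDE.

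**The viscosity law.** The density $\rho$ is strictly monotonic along this history. Define $\zeta(\rho)=\epsilon\rho/(3H)$ along it for $\rho\ge\rho_0$, and set $\zeta(\rho)=\zeta(\rho_0)(\rho/\rho_0)^s$ for $\rho<\rho_0$. The history then solves the Eckart equations with this law.

Along the history $(\ln\zeta)'\le-n+2<0$, so $\zeta$ increases with $\rho$. Moreover,

$$\frac{\zeta(\rho)}{\rho^s}\to b\equiv\frac{\epsilon}{\sqrt3}\,\rho_*^{1/2-s}\qquad(\rho\to\infty).\tag{A.2}$$

It follows that $b_1\le\zeta/\rho^s\le b_2$ for all $\rho>0$, with positive constants $b_1$ and $b_2$.

**The future.** Consider any solution with $\rho_{\rm de}>0$. Since $\rho_{\rm de}$ increases, $H\ge H_{\min}>0$ toward the future, and

$$\rho'\ge-3(1+\alpha)\rho+9H_{\min}b_1\rho^s,\qquad E'\le3\sqrt3\,b_2E^{s+1/2}.$$

The first inequality keeps $\rho$ above a positive constant. The second is sublinear in $E$. The solution therefore extends to $N\to\infty$.

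If $\rho_{\rm de}$ were bounded, $y$ would be bounded away from zero, and (A.1) would make $\rho_{\rm de}$ grow exponentially. Hence $\rho_{\rm de}\to\infty$ and $E\to\infty$. It follows that $F/E\to0$ and $\Omega_{\rm r}\to0$, so

$$x'=3x\,(\alpha y+1+w_{\rm eff})=3x\left[(1+\alpha)(1-x)+o(1)\right].$$

Thus $x\to1$ and $w_{\rm eff}\to-1$.

The variable $U=\rho^{1-s}/H$ satisfies

$$U'=-\left[3(1-s)(1+\alpha x)-\tfrac32(1+w_{\rm eff})\right]U+9(1-s)\frac{\zeta}{\rho^s}.\tag{A.3}$$

The bracket tends to $3(1-s)/s$, and the last term is bounded below by a positive constant. Therefore $\liminf U>0$, which implies $\rho\to\infty$. Equations (A.2) and (A.3) now give $U\to3bs$, and hence $F/\rho\to1/s$. Finally,

$$2\dot H=-(1+w_{\rm eff})E\sim\left(\frac1s-1\right)(3bsH)^{n/2}=C_n\,\epsilon^{n/2}\rho_*^{1-n/4}E^{n/4}.$$

Since $n/2>1$, integration shows that $H$ diverges at a finite time and yields (19).

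## Appendix B: Phantom attractors of the truncated theory

Take $Q=\gamma_{\rm de}=0$, $\rho_{\rm de}=3H_\Lambda^2>0$ and $\zeta=v^2\tau\rho$ with constant $\tau$. This law satisfies (M′). Writing $w=w_{\rm dm}$, we have $\rho'=-3(1+w)\rho$ and

$$w'=3(w-\delta_v)(w+1+\delta_v)-\frac{w}{H\tau}.\tag{B.1}$$

Choose $0<\eta<\delta_v$ with $\delta_v+\eta<1/3$, and take $\tau\ge1/(\eta H_\Lambda)$. For $|w|\le2$, the last term of (B.1) has modulus at most $2\eta$.

The quadratic term is at most $-3\eta$ on the interval

$$J=[-1-\delta_v+\eta,\ \delta_v-\eta],$$

and it is at least $3\eta$ at $w=\delta_v+\eta$ and at $w=-1-\delta_v-\eta$. Hence $w'\le-\eta$ on $J$, and $w'\ge\eta$ at these two outer points.

Every solution with $w_0\in J$ therefore exists for all $N$. Toward the future, $w$ enters and remains within distance $\eta$ of $-1-\delta_v$. Toward the past, it enters and remains within distance $\eta$ of $\delta_v$. In both directions $\rho$ grows exponentially in $|N|$, so $1/(H\tau)\to0$.

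Toward the future, $\omega=w+1+\delta_v$ obeys $\omega'=-3(1+2\delta_v-\omega)\,\omega+o(1)$, so $\omega\to0$. Toward the past, $\omega=w-\delta_v$ obeys $\omega'=3(1+2\delta_v+\omega)\,\omega+o(1)$, so again $\omega\to0$.

Since $0<\delta_v<1/3$, the past is a standard RDE. In the future $y\to1$, which proves (30). If $w_0=0$, then $0\le w\le\delta_v+\eta$ for all $N\le0$. The example in Section 3.2.2 corresponds to $\delta_v=0.002$ and $\eta=3\times10^{-4}$.
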